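# Global stability of the endemic equilibrium of a reaction-diffusion epidemic model with nonlinear incidence and small movement rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a susceptible-infected-susceptible (SIS) reaction-diffusion model with incidence $\beta(x)S^qI^p$, where $0<p\le1$ and $q>0$. The profiles of its endemic equilibria for small movement rates are known, but it was not known whether solutions approach these equilibria. For $p<1$ we prove, in every habitat and every dimension, that the endemic equilibrium is unique and globally asymptotically stable as soon as one of the two movement rates is small. For $p=1$ this statement is false. In that case we prove global stability when both rates are small with any fixed ratio, under a geometric condition on the edge of the infected region. For mass action we also prove it in regimes where one rate is much smaller than the other, including one in which the infection concentrates at points.

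## 1. Introduction

### 1.1. Background

Restricting movement is a common response to an outbreak, and a model should say where the infection ends up under such a restriction. Allen, Bolker, Lou and Nevai [1] approached this question, for the standard incidence $\beta SI/(S+I)$, by computing the limit of the endemic equilibrium as a movement rate tends to zero. The same program was carried out for the mass action incidence $\beta SI$ in [4, 14, 18], and for the incidence $\beta S^qI^p$ by Peng, Salako and Wu [13].

Such a limit predicts the outcome of an epidemic only if solutions converge to the equilibrium. For mass action and power incidence, convergence has to our knowledge been proved only when the two movement rates are equal, or when the ratio of the recovery and transmission rates is constant [6, 9]; see also the discussion in [17]. The first case reduces to a scalar equation, and in the second the equilibrium is constant.

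For standard incidence, these two cases were treated in [12], and Bai, Du, Li and Zhou [2] proved local stability in some regimes of small or large diffusion. Convergence can fail in general. The standard incidence model can have periodic solutions [8], and the mass action model can have three endemic equilibria [5].

In this paper we show that, in large parts of the regimes considered in [13], the equilibria found there attract all solutions. Small-diffusion results of this type are known for competition systems [7], where a comparison principle is available. The SIS system has no such principle.

### 1.2. The model

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with outward unit normal $\nu$, and let $\beta,\gamma\in C^2(\bar\Omega)$ be positive. For $0<p\le 1$ and $q>0$ we consider
$$
\begin{cases}
\partial_tS=d_S\Delta S-f,\qquad \partial_tI=d_I\Delta I+f,&x\in\Omega,\ t>0,\\
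\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\qquad f=\beta(x) S^qI^p-\gamma(x) I. \tag{1.1}
$$
Here $S$ and $I$ are the susceptible and infected densities, and $d_S,d_I>0$ are their movement rates. The initial data $S_0,I_0$ are continuous and nonnegative with $I_0\not\equiv0$. We require $S_0>0$ if $q<1$ and $I_0>0$ if $p<1$. The total population $\int_\Omega(S+I)$ is conserved, and we fix its value $N>0$. A positive steady state with this total population is an *endemic equilibrium* (EE).

Our Lyapunov functionals are built from known ingredients:

- the $H^{-1}$ estimate for the total density, which underlies the duality method [16];
- Volterra functionals with spatial weights [11];
- relative entropies [10], whose quadratic version is used for a linearized SIS model in [8];
- entropies from the theory of fast reactions [3].

The new step is to combine them so that their indefinite terms cancel or are absorbed. For $p=1$ this rests on a weighted inequality for the logistic equation (Proposition 4.2), which remains valid where the equilibrium is exponentially small.

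Section 2 states the results and Section 3 collects preliminaries. Sections 4 and 5 treat $p=1$ and $p<1$, respectively. Section 6 discusses the consequences and the cases left open.

## 2. Main results

Put $r=\gamma/\beta$ and $h=r^{1/q}$. The subscripts min and max denote extrema over $\bar\Omega$, and $z_\pm=\max\{\pm z,0\}$. Let $\mathcal X$ be the set of pairs of positive continuous functions on $\bar\Omega$ with total population $N$, with the uniform metric.

We say that *the EE is globally stable* if (1.1) has exactly one EE, this EE is Lyapunov stable in $\mathcal X$, and every solution converges to it uniformly as $t\to\infty$. The thresholds below may depend on $\Omega,\beta,\gamma,N,p,q$, but not on the initial data.

### 2.1. Small $d_S$ or small $d_I$ when $0<p<1$

**Theorem 2.1.** *Suppose that $0<p<1$ and $q>0$. There is $d_0>0$ such that the EE is globally stable whenever $\min\{d_S,d_I\}\le d_0$.*

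The larger rate is unrestricted, so the theorem covers all three limits studied in [13].

### 2.2. Small $d_I$ when $p=1$

As $d_I\to0$, the infected component of the EE concentrates on $\Omega_*=\{r=r_{\min}\}$ [13, Theorem 2.1].

**Theorem 2.2.** *Suppose that $p=q=1$ and $N/|\Omega|>r_{\min}$. Assume that $\Omega_*\subset\Omega$ and that the Hessian of $r$ is positive definite on $\Omega_*$. There is $\varepsilon_0>0$ such that the EE is globally stable whenever*
$$
\frac{d_I}{d_S}+d_Sd_I+d_S^4\,d_I^{\,n-2}\le\varepsilon_0. \tag{2.1}
$$

If $n\ge3$, then (2.1) holds for any fixed $d_S$ and all small $d_I$. If $n=2$, the same is true for any sufficiently small fixed $d_S$.

### 2.3. Small $d_S$ when $p=1$

**Theorem 2.3.** *Suppose that $p=1$.*

(i) *If $q>0$ and $N/|\Omega|>h_{\max}$, then for each $d_I>0$ the EE is globally stable for all sufficiently small $d_S$.*

(ii) *If $q=1$ and $N>\int_\Omega r$, there is $\varepsilon_0>0$ such that the EE is globally stable whenever $d_I+d_S/d_I\le\varepsilon_0$.*

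**Remark.** Castellano and Salako [5] give examples with $p=q=1$, $N>\int_\Omega r$ and basic reproduction number above one that have at least three EEs for all small $d_S$. So Theorem 2.1 does not extend to $p=1$, and the smallness of $d_I$ cannot be removed from (ii).

### 2.4. Small $d_S$ and $d_I$ when $p=1$

Let $N/|\Omega|>h_{\min}$ and $\sigma_0>0$. Define $k_0>h_{\min}$ and $(\hat S,\hat I)$ by
$$
\hat S=\min\{k_0,h\},\qquad \hat I=\sigma_0^{-1}(k_0-h)_+,\qquad \int_\Omega(\hat S+\hat I)=N .
$$
By [13, Theorem 2.3(i)], the EEs $(S^*,I^*)$ satisfy
$$
(S^*,I^*)\to(\hat S,\hat I)\quad\text{uniformly on }\bar\Omega\quad\text{as } d_I+|d_I/d_S-\sigma_0|\to0. \tag{2.2}
$$
The edge of the infected region lies in $\Gamma=\{x\in\bar\Omega:h(x)=k_0\}$. We use the following condition.

**(H)** $\nabla r\ne0$ on $\Gamma$, and $\partial_\nu r\ge0$ at all points of $\partial\Omega$ in some neighborhood of $\Gamma$.

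**Theorem 2.4.** *Suppose that $p=1$, $q>0$, $\sigma_0>0$ and $N/|\Omega|>h_{\min}$.*

(i) *As $d_I+|d_I/d_S-\sigma_0|\to0$, uniformly over all solutions,*
$$
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_\Omega\big(|S-\hat S|^2+|I-\hat I|^2\big)\to0 .
$$

(ii) *If (H) holds, then the EE is globally stable whenever $d_I+|d_I/d_S-\sigma_0|$ is sufficiently small.*

**Remark.** Condition (H) is vacuous if $k_0>h_{\max}$, and its second part is vacuous if $\Gamma$ does not meet $\partial\Omega$. The map $N\mapsto k_0$ is bi-Lipschitz. By Sard's theorem, (H) therefore holds for almost every $N$ if $n=1$, and also if $r$ is smooth with $\partial_\nu r\ge0$ on $\partial\Omega$.

For a habitat with a single center of risk, the ratio of the rates need not be restricted.

**Corollary 2.5.** *Let $p=q=1$, $n\ge2$ and $N>\int_\Omega r$. Suppose that $\partial_\nu r\ge0$ on $\partial\Omega$ and that the only critical point of $r$ in $\bar\Omega$ is a nondegenerate interior minimum. Then there is $d_0>0$ such that the EE is globally stable for all $0<d_S,d_I\le d_0$.*

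*Proof.* A minimum of $r$ on $\partial\Omega$ would be a critical point, so $\Omega_*$ is the given point. Any sequence $(d_S,d_I)\to(0,0)$ has a subsequence along which $d_I/d_S$ tends to $0$, to $\infty$, or to a positive number. Apply Theorem 2.2, 2.3(ii) or 2.4(ii) accordingly. ∎

## 3. Preliminaries

The letters $c,C$ denote positive constants independent of time and of the solution. Unless stated otherwise, they are also independent of $d_S$ and $d_I$.

To prove a theorem, it suffices to take any sequence of pairs $(d_S,d_I)$ approaching the limit in question and to obtain the conclusion for all late terms. The symbol $o(1)$ refers to this sequence, and inequalities are asserted for its late terms.

### 3.1. Existence and persistence

For $p=1$ the basic reproduction number is
$$
\mathcal R_0=\Big(\frac N{|\Omega|}\Big)^q\sup_{0\ne\varphi\in H^1(\Omega)}\frac{\int\beta\varphi^2}{\int(d_I|\nabla\varphi|^2+\gamma\varphi^2)}.
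$$
It exceeds $1$ if $N/|\Omega|>h_{\max}$, and also if $N/|\Omega|>h_{\min}$ and $d_I$ is small. Thus $\mathcal R_0>1$ in Theorems 2.2–2.4.

**Theorem 3.1** ([15, Theorems 2.3 and 2.5]). *Problem (1.1) has a unique global classical solution, which is bounded and is positive for $t>0$. If $p<1$, or if $p=1$ and $\mathcal R_0>1$, then an EE exists, and both components of every solution are bounded away from zero on $\bar\Omega\times[1,\infty)$.*

Let $p=1$ and $\mathcal R_0>1$. Then $f=\beta I(S^q-h^q)$, and $I$ is bounded below for $t\geq1$. Comparing $S$ with spatially constant sub- and supersolutions gives
$$
h_{\min}\le\liminf_{t\to\infty}\min_{\bar\Omega}S\le\limsup_{t\to\infty}\max_{\bar\Omega}S\le h_{\max}. \tag{3.1}
$$
In particular, the condition
$$
h_{\min}/2\le S\le2h_{\max} \tag{3.2}
$$
holds for large $t$. By comparison, it persists once it holds.

### 3.2. Two identities

Fix any EE $(S^*,I^*)$. A star denotes evaluation at this EE. Set
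$$
\sigma=\frac{d_I}{d_S},\qquad D=d_S+d_I,\qquad \delta_S=\frac{d_S}D,\qquad\delta_I=\frac{d_I}D,
$$
$$
s=S-S^*,\qquad i=I-I^*,\qquad m=s+i,\qquad u=S/S^*,\qquad v=I/I^*.
$$
The function $k=S^*+\sigma I^*$ is harmonic with zero normal derivative, so it is constant.

We have $\int m=0$ and $m_t=\Delta(d_Ss+d_Ii)$. With $(-\Delta)^{-1}$ the Neumann inverse on functions of mean zero, it follows that
$$
E:=\frac1{2D}\int m\,(-\Delta)^{-1}m\quad\text{satisfies}\quad E'=-\int(\delta_Ss^2+si+\delta_Ii^2). \tag{3.3}
$$
The equations for $I$ and $I^*$ give
$$
(I^*)^2v_t=d_I\nabla\cdot\big((I^*)^2\nabla v\big)+I^*(f-vf^*),\qquad \partial_\nu v=0. \tag{3.4}
$$

### 3.3. Some useful lemmas

We use two standard consequences of the Poincaré and Sobolev inequalities.

**(P1)** If $B$ is a bounded connected Lipschitz open set and $z$ vanishes on a subset of $B$ of measure at least $\mu>0$, then $\int_B|z|\le C(B,\mu)\int_B|\nabla z|$.

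**(P2)** For each $\varepsilon>0$ there is $\mu>0$ such that $\int_\Omega z^2\le\varepsilon\int_\Omega|\nabla z|^2$ whenever $z\in H^1(\Omega)$ and $|\{z\ne0\}|\le\mu$.

We write $e^{t\Delta}$ for the Neumann heat semigroup. Recall that a $C^2(\bar\Omega)$ function with zero normal derivative has nonpositive Laplacian at any maximum point in $\bar\Omega$.

**Lemma 3.2.** *Let $w_0$ range over a relatively compact subset of $C(\bar\Omega)$. If $d\Delta w=b(x)(w-w_0)$, $\partial_\nu w=0$ and $b\ge c$, then $\|w-w_0\|_\infty\to0$ as $d\to0$, uniformly in $w_0$ and $b$.*

*Proof.* Evaluating the equation at the extrema of $w-e^{\varepsilon\Delta}w_0$ gives $\|w-w_0\|_\infty\le2\|e^{\varepsilon\Delta}w_0-w_0\|_\infty+C_\varepsilon d$. Let $d\to0$ and then $\varepsilon\to0$. ∎

**Lemma 3.3.** *Fix $d_S,d_I$. Let $V:\mathcal X\to[0,\infty)$ be continuous and vanish exactly at $(S^*,I^*)$. Let $\mathcal U$ be a neighborhood of $(S^*,I^*)$ in $\mathcal X$ that contains every solution for all large $t$. Suppose that, for some $\epsilon>0$,*
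$$
V'\le-\epsilon\int\min\{1,s^2+i^2\}
$$
*along solutions while they lie in $\mathcal U$. Then the EE is globally stable.*

*Proof.* Each solution is bounded, hence uniformly continuous on $\bar\Omega\times[1,\infty)$ by parabolic estimates. Since $\min\{1,s^2+i^2\}$ is integrable on this set, $(s,i)\to0$ uniformly. In particular there is no other EE.

If stability failed, there would be a small $\varepsilon>0$ and solutions, with initial data tending to the EE, that first reach distance $\varepsilon$ from it at times $t_j$. By continuous dependence, $t_j\ge1$ for large $j$. The states at the times $t_j$ are then relatively compact in $\mathcal X$, and $V$ tends to zero on them. A limit point would be a second zero of $V$. ∎

## 4. Proofs of the main results: case of $p=1$

Write $f=gI$ with $g=\beta(S^q-h^q)$. Then $g-g^*=As$, where $A=q\beta\xi^{q-1}$ for some $\xi$ between $S$ and $S^*$. The function $J=\sigma I^*$ is a positive solution of
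$$
d\Delta J+b(a-J)J=0\ \text{ in }O,\qquad\partial_\nu J=0\ \text{ on }\partial O, \tag{4.1}
$$
with $O=\Omega$, $d=d_I$, $a=k-h$ and $b=q\beta\int_0^1(h+t(S^*-h))^{q-1}dt$. By (3.1), $c\le b\le C$.

Let $\phi(v)=v-1-\ln v$. For a positive weight $\omega(x)$ define
$$
W=E+\int\omega I^*\phi(v),\qquad
\mathcal B(v)=-d\int_O\omega J|\nabla\ln v|^2+d\int_O\nabla\phi(v)\cdot(\omega\nabla J-J\nabla\omega).
$$
Multiply (3.4) by $\omega\phi'(v)/I^*$, integrate, and add (3.3). This gives the basic identity
$$
W'=-\int\big[\delta_Ss^2+(1-\omega A)si+\delta_Ii^2\big]+\sigma^{-1}\mathcal B(v). \tag{4.2}
$$
The cross term is harmless if $\omega A$ is close to $1$. Our first task is to estimate $\mathcal B$.

### 4.1. A weighted inequality for the logistic equation

Consider any sequence of problems (4.1) on smooth bounded domains $O$, with $d\to0$. Assume that $a,J,\omega\in C^2(\bar O)$, that $J>0$, and that $b$ is continuous with $c\le b\le C$. Assume also that the following hold for some fixed $a_0>0$.

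- **(a)** The functions $a,\nabla a,\nabla^2a$ are uniformly bounded on $\{a\ge-a_0\}$. On $\{|a|\le a_0\}$ we have $|\nabla a|\ge c$, and $\partial_\nu a\le0$ at points of $\partial O$ in this set. Either $O=\Omega$ for all terms, or $a<-a_0$ on $\partial O$ for all terms.
- **(b)** For each fixed $\eta\in(0,a_0)$, the set $\{a\ge\eta\}\cap O$ is covered by a bounded number of sets $B_j\subset\{a\ge\eta/2\}$. These are translates of members of a fixed finite family of bounded connected Lipschitz open sets.
- **(c)** $\int_O(1+|a|)\sqrt J\le C$.
- **(d)** $c\le\omega\le C$, $|\nabla\omega|\le C$, $\partial_\nu\omega\ge0$ and $d\Delta\omega\le Cd+o(1)a_-$.

Put $\lambda=b(a-J)$. The maximum principle gives $J\le\max a$.

We use the usual comparison for (4.1): a continuous function $\underline J\ge0$ that is a classical subsolution on $\{\underline J>0\}$ satisfies $\underline J\le J$. Indeed, suppose that $\theta=\max(\underline J/J)>1$. At a zero of $\theta J-\underline J\geq0$ we then have $d\Delta(\theta J-\underline J)\le b\underline J(J-\underline J)<0$. This contradicts the maximum principle or Hopf's lemma.

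**Lemma 4.1.** *We have*
$$
J\ge a_+/2,\qquad J+a_-\ge c\,d^{5/6}. \tag{4.3}
$$
*Moreover, there is a fixed $\eta\in(0,a_0)$ such that every Lipschitz function $\psi\ge0$ satisfies*
$$
\int_{\{a>0\}}(\lambda_+J+d)\psi\le Cd\Big(\int_{\{a>0\}}J|\nabla\psi|+\int_{\{a\ge\eta\}}\psi\Big). \tag{4.4}
$$

*Proof.* Choose $\eta<a_0/2$ so that $|\nabla a|^2+a\Delta a\ge c$ on $\{0<a<\eta\}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,\eta]$ and one on $[2\eta,\infty)$. Let $\rho$ be smooth on $\bar\Omega$, positive in $\Omega$, and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.

*Step 1: a subsolution.* On $\{a\ge-\sqrt d\}$ set $\underline J=a-G(a)-Z$, where
$$
G(a)=\Lambda d\,\frac{a-\sqrt d}{(a+\ell)^2},\qquad \ell=Md^{1/3},\qquad Z=\Lambda_1\sqrt d\,\chi(a)e^{-\mu\rho/\sqrt d}.
$$
In the second alternative of (a), take $Z=0$ instead. The constants are fixed in the order $\mu,\Lambda_1,M,\Lambda$.

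For small $d$ we have $\underline J<0$ where $a=-\sqrt d$, and $\underline J\ge a/2$ where $a\ge0$. Also $G'=o(1)$ uniformly, and
$$
G''=2\Lambda d\,\frac{a-2\ell-3\sqrt d}{(a+\ell)^4},\qquad d\Delta Z\le\mu^2|\nabla\rho|^2Z+C\Lambda_1d .
$$
Choose $\mu$ with $\mu^2|\nabla\rho|^2\le b\eta/2$. Then $b\underline JZ-d\Delta Z\ge-C\Lambda_1d$. On $\partial O$,
$$
\partial_\nu\underline J=(1+o(1))\partial_\nu a-\Lambda_1\mu\chi(a).
$$
This is nonpositive where $a\le2\eta$ by (a), and elsewhere once $\Lambda_1$ is large. In the interior,
$$
\mathcal L:=d\Delta\underline J+b(a-\underline J)\underline J\ge-Cd-dG''|\nabla a|^2+b\underline JG,
$$
with $C$ independent of $M$ and $\Lambda$. There are two regions to check.

- If $a\ge\ell$, then $G''\le\Lambda/(4M^3)$ and $\underline JG\ge\Lambda d/10$. So $\mathcal L\ge0$ if first $M$ and then $\Lambda$ is chosen large.
- If $-\sqrt d\le a\le\ell$ and $\underline J>0$, then $G''\le-\Lambda/(8M^3)$. The product $\underline JG$ is negative only if $|a|\le\sqrt d$, and there it is $O(d^{4/3})$. So $\mathcal L\ge(c\Lambda M^{-3}-C-o(1))d\ge0$ for large $\Lambda$.

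Comparison with the positive part of $\underline J$, extended by zero, gives $J\ge\underline J$ on $\{a\geq-\sqrt d\}$. Hence $J\ge a_+/2$. Where $|a|\le\sqrt d/2$ we also get $J+a_-\ge J-a\ge-G\ge cd^{5/6}$. Elsewhere $J+a_-\ge|a|/2\ge\sqrt d/4$. This proves (4.3). Finally, on $\{a>0\}$,
$$
\lambda_+J\le ba(a-J)_+\le Ca(G_++Z)\le C(d+Z). \tag{4.5}
$$

*Step 2: proof of (4.4).* Consider the Lipschitz vector fields
$$
F_1=a_+(1-\chi(a))\nabla a,\qquad F_2=\chi(a)\big(1-e^{-\mu\rho/\sqrt d}\big)\nabla\rho,
$$
with $F_2=0$ in the second alternative of (a). They satisfy $|F_j|\le Ca_+\le CJ$ and $F_j\cdot\nu\le0$. Almost everywhere,
$$
\operatorname{div}F_1\ge c\,\mathbf 1_{\{a>0\}}-C\,\mathbf 1_{\{a\ge\eta\}},\qquad \operatorname{div}F_2\ge cZ/d-C\,\mathbf 1_{\{a\ge\eta\}}.
$$
The second inequality holds because $|\nabla\rho|=1$ near $\partial\Omega$ and $Z/d$ is bounded away from $\partial\Omega$. Multiply both by $\psi$, integrate by parts, and use (4.5). ∎

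**Proposition 4.2.** *Uniformly over all positive Lipschitz functions $v$ on $\bar O$,*
$$
\mathcal B(v)+c\int_Oa_-J\,\frac{(v-1)^2}{v+1}\le o(1)\int_OJ^2(v-1)^2. \tag{4.6}
$$

*Proof.* Take $\eta$ from Lemma 4.1 and the sets $B_j$ from (b). Then $J\ge\eta/4$ on each $B_j$. We use
$$
|\nabla\phi(v)|=|v-1||\nabla\ln v|,\qquad \frac{(v-1)^2}{2(v+1)}\le\phi(v)\le C(v-1)^2+\Big(\ln\frac1{2v}\Big)_+ .
$$

*Case 1: $v\ge1/2$ on at least half of each $B_j$.* Applying (P1) to $(\ln\frac1{2v})_+$ on each $B_j$ gives
$$
\int_{\{a\ge\eta\}}\phi(v)\le C\int_{\{a>0\}}J\big[(v-1)^2+|v-1||\nabla\ln v|\big].
$$
Integration by parts, (4.1) and $\partial_\nu\omega\ge0$ give
$$
\mathcal B(v)\le-cd\int J|\nabla\ln v|^2+\int(\omega\lambda+d\Delta\omega)J\phi(v).
$$
On $\{a\le0\}$ we have $\lambda=-b(J+a_-)$, so $\omega\lambda+d\Delta\omega\le-ca_-$ by (4.3) and (d). On $\{a>0\}$ we apply (4.4) with $\psi=\phi(v)$. Together with Young's inequality, this yields
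$$
\begin{aligned}
\mathcal B(v)+c\int a_-J\phi(v)&\le-cd\int J|\nabla\ln v|^2+Cd\int_{\{a>0\}}J\big[(v-1)^2+|v-1||\nabla\ln v|\big]\\
&\le Cd\int_{\{a>0\}}J(v-1)^2\le Cd^{1/6}\int J^2(v-1)^2 .
\end{aligned}
$$
The last step uses (4.3).

*Case 2: $v<1/2$ on more than half of some $B_j$.* Now $\int J^2(v-1)^2\ge c$. The left side of (4.6) is the sum of its values at $\max\{v,1\}$ and at $\tilde v=\min\{v,1\}$. Case 1 applies to the first function, so it suffices to bound the value at $\tilde v$ by $o(1)$.

By (4.1), $\int\lambda J=0$. Hence (4.4) with $\psi=1$ gives $\int|\lambda|J\le Cd$, and in particular $\int a_-J\le Cd$. Since $|\nabla\phi(\tilde v)|\le|\nabla\ln\tilde v|$, Young's inequality gives
$$
\mathcal B(\tilde v)\le Cd\int\Big(\frac{|\nabla J|^2}J+J\Big).
$$
Here $\int J\le C$ by (c). Finally, multiply (4.1) by $\ln J$ and use $J\ln^2J\le C\sqrt J$ and (c):
$$
d\int\frac{|\nabla J|^2}J=\int\lambda J\ln J\le\Big(\int|\lambda|J\Big)^{1/2}\Big(\int|\lambda|J\ln^2J\Big)^{1/2}\le C\sqrt d .\qquad∎
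$$

### 4.2. Small $d_I$: proof of Theorem 2.2

Let the left side of (2.1) tend to zero, so that also $d_I\to0$. We rescale by $x=Ly$ with $L=\sigma^{1/(n+2)}\to0$, and set
$$
O=L^{-1}\Omega,\qquad J(y)=\frac{\sigma I^*(Ly)}{L^2},\qquad a(y)=\frac{k-r(Ly)}{L^2},\qquad b(y)=\beta(Ly),\qquad d=\frac{d_I}{L^4}.
$$
Then (4.1) holds, $d^{n+2}=d_S^4d_I^{n-2}\to0$, and $\int_OJ=\int_\Omega I^*\le N$. The set $\Omega_*$ is finite. With $\varrho(y)=\operatorname{dist}(y,L^{-1}\Omega_*)$ and $\bar a=\max a>0$, we have
$$
\bar a-C\varrho^2\le a\le\bar a-c\varrho^2. \tag{4.7}
$$

*Step 1: $c\le\bar a\le C$.* Let $\varphi$ be the first Dirichlet eigenfunction, with maximum $1$, of a unit ball centered at a point of $L^{-1}\Omega_*$. By (4.7), $(\bar a-C)_+\varphi$ is a subsolution for a suitable $C$. Comparison and $\int J\le N$ give $\bar a\le C$.

It follows that $S^*\le k=r_{\min}+o(1)$, so $\int J\ge N-|\Omega|k\ge c$. On the other hand, $\int b(a-J)J=0$ gives $\int ba_-J\le C\bar a$. Therefore
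$$
c\le\int J\le\int a_-J+\bar a\,|\{a>-1\}|\le C\bar a .
$$

*Step 2: conditions (a)–(c).* On each set $\{\varrho\le C\}$, $|\nabla a|$ is comparable to $\varrho$ and $\nabla^2a$ is bounded. Step 1 and (4.7) therefore give (a), in its second alternative. They also give (b), with balls of a fixed small radius.

For (c), take a smooth function $\tilde r$ that equals $\operatorname{dist}(\cdot,\Omega_*)^2$ near $\Omega_*$, is positive elsewhere, and is constant near $\partial\Omega$. Put $w(y)=(1+L^{-2}\tilde r(Ly))^{-n-3}$. Then $\Delta w\le Cw$ and $\partial_\nu w=0$.

On $\{a\ge-1\}$ we have $J\le Cw$. On $\{a<-1\}$ we have
$$
-d\Delta J+\beta_{\min}J\le0\le-d\Delta w+\beta_{\min}w .
$$
Thus $J\le Cw\le C(1+\varrho^2)^{-n-3}$ in $O$, and (c) follows.

*Step 3: the weight.* With $\rho$ as in the proof of Lemma 4.1, let
$$
\omega(x)=\frac1{\beta(x)}+K\varepsilon e^{-\rho(x)/\varepsilon},\qquad K=1+\|\nabla\beta^{-1}\|_\infty,\qquad\varepsilon=\frac{\sqrt{\delta_S\delta_I}}{K\beta_{\max}} .
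$$
Then $c\le\omega\le C$, $|\nabla\omega|\le C$, $\partial_\nu\omega\ge0$ and $|1-\omega\beta|\le\sqrt{\delta_S\delta_I}$.

Outside a fixed small neighborhood of $\partial\Omega$ we have $\Delta_x\omega\le C$. Inside it we have $a_-\ge cL^{-2}$, and so
$$
d\Delta_y\omega=d_IL^{-2}\Delta_x\omega\le Cd_I\varepsilon^{-1}a_-\le C\sqrt{d_Sd_I}\,a_- .
$$
This verifies (d).

On returning to the original variables, both $\mathcal B(v)$ and $\int J^2(v-1)^2$ are multiplied by $L^{n+4}$. Proposition 4.2 thus gives $\sigma^{-1}\mathcal B(v)\le o(1)\sigma\int i^2=o(1)\delta_I\int i^2$ in (4.2). Since $A=\beta$, we obtain
$$
W'\le-\frac14\int(\delta_Ss^2+\delta_Ii^2)
$$
along every solution. Lemma 3.3 applies with $V=W$ and $\mathcal U=\mathcal X$. ∎

### 4.3. Small $d_S$: proof of Theorem 2.3

(i) In this part the constants may depend on $d_I$. By (3.1), $\int I\ge c$ for large $t$. Since $I(t+1)\ge e^{-\gamma_{\max}}e^{d_I\Delta}I(t)$, there is $c_0>0$ such that every solution eventually satisfies $I\ge c_0$. In particular $I^*\ge c_0$. Lemma 3.2, applied to $d_S\Delta S^*=bI^*(S^*-h)$, gives $\|g^*\|_\infty=o(1)$.

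Define $\mathcal U$ by (3.2) and $I\ge c_0/2$. Since $s_t=d_S\Delta s-IAs-g^*i$, in $\mathcal U$ we have
$$
\Big(E+\frac K2\int s^2\Big)'\le-\int\big[cKs^2+(1+Kg^*)si+\delta_Ii^2\big].
$$
Since $\delta_I\to1$, this quadratic form is positive definite for a fixed large $K$ and all small $d_S$. Apply Lemma 3.3.

(ii) Let $d_I\to0$ and $\sigma\to\infty$. For positive $w$ with $\partial_\nu w=0$ and Lipschitz $\psi$, integration by parts gives
$$
\int\psi^2\frac{\Delta w}w=\int|\psi\nabla\ln w-\nabla\psi|^2-\int|\nabla\psi|^2\ge-\int|\nabla\psi|^2. \tag{4.8}
$$
Divide the equation for $I^*$ by $\beta I^*$ and use (4.8) with $\psi=\beta^{-1/2}$. We find $\int(S^*-r)\le Cd_I$, so $\int I^*\ge c$. The oscillation of $I^*=(k-S^*)/\sigma$ is at most $C/\sigma$. Hence $c\le I^*\le C$ and $|\Delta I^*|\le C/d_I$.

Write $I^*=e^{t\Delta}I^*-\int_0^te^{t'\Delta}\Delta I^*\,dt'$ with $t=d_S$. The bound $\|\nabla e^{t\Delta}w\|_\infty\le Ct^{-1/2}\|w\|_\infty$ gives
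$$
\|\nabla I^*\|_\infty\le C\big(d_S^{-1/2}\sigma^{-1}+d_S^{1/2}d_I^{-1}\big),\qquad\text{so}\qquad d_I\|\nabla I^*\|_\infty^2\le C/\sigma .
$$
Take $\omega=1/\beta$. Young's inequality in the definition of $\mathcal B$ yields
$$
\sigma^{-1}\mathcal B(v)\le Cd_I\big(1+\|\nabla I^*\|_\infty^2\big)\int i^2=o(1)\int i^2 .
$$
By (4.2), $W'\le-\int(\delta_Ss^2+i^2/2)$. Apply Lemma 3.3. ∎

### 4.4. Small $d_S$ and $d_I$: proof of Theorem 2.4

Let $d_I\to0$ and $\sigma\to\sigma_0$. If $q\ne1$, the coefficient $A$ depends on the solution, and no fixed weight cancels the cross term in (4.2). We therefore show first that every solution comes close to the EE, and then that it cannot leave.

**Proof of (i).** Write $\langle F\rangle=\limsup_{T\to\infty}T^{-1}\int_1^TF\,dt$. Derivatives of bounded functions of $t$ do not contribute to such averages, and we may assume (3.2). Put $P=S+I$. We have
$$
\begin{aligned}
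\tfrac12\tfrac{d}{dt}\int(S-h)^2&=-d_S\int\nabla S\cdot\nabla(S-h)-\int Ig(S-h),\\
\tfrac12\tfrac d{dt}\int P^2&=-d_I\int|\nabla P|^2-(d_S-d_I)\int\nabla S\cdot\nabla P,\\
\tfrac d{dt}\int\ln I&=d_I\int|\nabla\ln I|^2+\int g .
\end{aligned}
$$
Averaging these in turn and using Theorem 3.1, we get
$$
\Big\langle\int|\nabla S|^2+|\nabla P|^2\Big\rangle\le C,\qquad\Big\langle\int I(S-h)^2\Big\rangle\le CD,\qquad\Big\langle\int|\nabla\ln I|^2\Big\rangle\le\frac CD. \tag{4.9}
$$

*Step 1: $S$ rarely exceeds $h$.* Fix $\varepsilon\in(0,1)$ and let $P_\varepsilon=e^{\varepsilon\Delta}P$. Since $\int P=N$ and $P_t=\Delta(d_SS+d_II)$,
$$
|\nabla P_\varepsilon|\le C_\varepsilon,\qquad|\partial_tP_\varepsilon|\le C_\varepsilon D,\qquad\|P_\varepsilon-P\|_2\le\sqrt\varepsilon\,\|\nabla P\|_2 .
$$
Let $\Theta(z)=\min\{z_+,1\}$ and $\psi=\Theta(P_\varepsilon-h)$. Choose a smooth $\psi_0(x)$ supported in $\{h<h_{\min}+\varepsilon\}$ with $\int\psi_0^2=1$. By (3.1), $\int g\psi_0^2\ge-C\varepsilon$ for large $t$. Define
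$$
\zeta=\psi^2+\Big(|\Omega|-\int\psi^2\Big)\psi_0^2 .
$$
The second term makes $\int\zeta_t=0$, so Poincaré's inequality gives $|\int\zeta_t\ln I|\le C_\varepsilon D\|\nabla\ln I\|_2$. Using (4.8), we obtain for large $t$
$$
\frac d{dt}\int\zeta\ln I\ge\int\psi^2g-C\varepsilon-C_\varepsilon D\big(1+\|\nabla\ln I\|_2\big).
$$
With (4.9), this gives
$$
\Big\langle\int\Theta(P-h)^2g\Big\rangle\le C\sqrt\varepsilon+C_\varepsilon\sqrt D .
$$
If $S\ge h$, then $\Theta(P-h)\ge c(S-h)$. If $S<h$, then $\Theta(P-h)^2\le I$. Hence
$$
\Theta(P-h)^2g\ge c(S-h)_+^3-CI|S-h| .
$$
By (4.9), $\langle\int I|S-h|\rangle\le C\sqrt D$. Since $\varepsilon$ is arbitrary, $\langle\int(S-h)_+^3\rangle=o(1)$.

*Step 2: conclusion.* Put $e=S-\min\{P,h\}$. It equals $S-h$ if $S\ge h$, and $-\min\{I,h-S\}$ otherwise. Thus $|e|^3\le(S-h)_+^3+I(S-h)^2$, and $\langle\int e^2\rangle=o(1)$. The EE is itself a solution, so also $\int(e^*)^2=o(1)$. Now
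$$
\delta_SS+\delta_II=\big[\delta_S\min\{P,h\}+\delta_I(P-h)_+\big]+(\delta_S-\delta_I)e,
$$
and the bracket increases in $P$ with slope at least $c$. Therefore
$$
-E'=\int m(\delta_Ss+\delta_Ii)\ge c\int m^2-C\int\big(e^2+(e^*)^2\big),
$$
so $\langle\int m^2\rangle=o(1)$. Since $|s|\le|m|+|e|+|e^*|$ and $i=m-s$,
$$
\Big\langle\int(s^2+i^2)\Big\rangle=o(1), \tag{4.10}
$$
uniformly over all solutions. Together with (2.2), this proves (i). ∎

**Proof of (ii).** By (2.2), $k\to k_0$. Fix $\tau>0$ with $\delta_S,\delta_I\ge4\tau$.

*Step 1: the weight.* Choose a fixed smooth $\omega>0$, with $\partial_\nu\omega=0$, uniformly close to
$$
\big(q\beta\max\{\hat S^{q-1},h^{q-1}\}\big)^{-1}.
$$
If the approximation is close enough and $\theta\in(0,h_{\min}/2)$ is small, then for $\hat S(x)-\theta\le\xi\le h(x)+\theta$ we have
$$
\omega q\beta\xi^{q-1}\le1+\tau,\qquad\text{and also}\quad\omega q\beta\xi^{q-1}\ge1-\tau\ \text{ if }h(x)\le k_0+\theta. \tag{4.11}
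$$

We apply Proposition 4.2 with $O=\Omega$, $a=k-h$ and $J=\sigma I^*$. Condition (a) follows from (H). Condition (b) follows by covering $\Omega$ with finitely many connected Lipschitz subsets of small diameter. Conditions (c) and (d) are immediate. Thus (4.2) gives
$$
W'\le-\int\mathcal D,\qquad\mathcal D=3\tau(s^2+i^2)+(1-\omega A)si+c_1\frac{a_-\,i^2}{I+I^*},
$$
with a fixed $c_1>0$. From now on assume (3.2), so that $|1-\omega A|\le C_1$.

*Step 2: a pointwise bound.* Choose $\kappa>0$ and then $\delta>0$ such that
$$
\frac{c_1\theta}{3\kappa}\ge\frac{C_1^2}{4\tau},\qquad3\delta\le\theta,\qquad8C_1\delta\le\tau\kappa .
$$
By (2.2) we may assume $|S^*-\hat S|\le\delta/2$. On $\{h>k_0+\theta\}$ we may also assume $I^*\le\kappa/2$ and $a_-\ge\theta/2$. Put
$$
z=(S-h-\delta)_++(\hat S-\delta-S)_+ .
$$
We claim that
$$
\mathcal D\ge2\tau(s^2+i^2)-C_2(z-\delta)_+^2. \tag{4.12}
$$
Where $z>2\delta$, this follows from $C_1|si|\le\tau i^2+C$ and $(z-\delta)^2\ge\delta^2$. Where $z\le2\delta$, the bounds (4.11) apply to $\omega A$, and there are three cases.

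- If $h\le k_0+\theta$, then $|1-\omega A|\le\tau$.
- If $h>k_0+\theta$ and $I\le\kappa$, the last term of $\mathcal D$ is at least $C_1^2i^2/(4\tau)\ge C_1|si|-\tau s^2$.
- If $h>k_0+\theta$ and $I>\kappa$, then $i\ge\kappa/2$. For $s\ge0$ we have $(1-\omega A)si\ge-\tau si$. For $s<0$ we have $|s|\le4\delta$, so $C_1|s|i\le\tau i^2$.

Each case gives (4.12).

*Step 3: a trapping region.* We have $f\ge0$ where $S\ge h$, and $f\le0$ where $S\le\hat S$. The functions $h$ and $\hat S$ are Lipschitz, and $|s|\ge\delta/2$ where $z>0$. The equation for $S$ therefore gives
$$
\frac1{2d_S}\frac d{dt}\int z^2\le-\frac12\int|\nabla z|^2+C|\{z>0\}|\le-\frac12\int|\nabla z|^2+C_3\int s^2 .
$$
Set $\mu=\tau/C_3$ and $V=W+\frac\mu{2d_S}\int z^2$. Then
$$
V'\le-\tau\int(s^2+i^2)-\frac\mu2\int|\nabla z|^2+C_2\int(z-\delta)_+^2 .
$$
Moreover, $|\{z>\delta\}|\le2DV/(\mu\delta^2)$. Applying (P2) to $(z-\delta)_+$, we find a fixed $\varepsilon_1>0$ such that $V'\le-\tau\int(s^2+i^2)$ in
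$$
\mathcal U=\{(S,I)\in\mathcal X:\ \text{(3.2) holds and }DV<\varepsilon_1\}.
$$
Hence $\mathcal U$ is a positively invariant neighborhood of the EE.

*Step 4: every solution enters $\mathcal U$.* By (4.9) and (4.10), the average of $\int(s^2+i^2)+D^{3/2}\int|\nabla\ln I|^2$ is $o(1)$. So every solution has arbitrarily large times at which
$$
\int(s^2+i^2)=o(1),\qquad\|\nabla\ln I\|_2\le D^{-3/4}.
$$
Since $\hat I\not\equiv0$, at such a time $I\ge c_2$ on a set of measure at least $c_2$, for a fixed $c_2>0$. By (P1), $\int(\ln(c_2/I))_+\le CD^{-3/4}$.

Now $I^*\phi(v)\le I+C+C(\ln(c_2/I))_+$ and $z\le|s|$. Consequently
$$
DV\le C\int(s^2+i^2)+CD^{1/4}=o(1)
$$
at these times, uniformly over all solutions. Thus every solution enters $\mathcal U$, and Lemma 3.3 completes the proof. ∎

## 5. Proofs of the main results: case of $0<p<1$

Put $\alpha=(1-p)/q$, so that $f$ has the sign of $S-hI^\alpha$.

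### 5.1. Estimates for the EE

The following lemma is a uniform version of estimates in [13, Section 5].

**Lemma 5.1.** *Every EE satisfies $c\le S^*,I^*\le C$, for all $d_S,d_I>0$. Moreover, $\|f^*\|_\infty\to0$ as $\min\{d_S,d_I\}\to0$.*

*Proof.* Since $S^*+\sigma I^*$ is constant, $S^*$ is largest where $I^*$ is smallest, and conversely. Evaluating $d_S\Delta S^*=f^*$ at these points gives
$$
h_{\min}(I^*_{\max})^\alpha\le S^*_{\min}\le S^*_{\max}\le h_{\max}(I^*_{\min})^\alpha .
$$
Together with $\int(S^*+I^*)=N$, this gives the bounds.

Suppose that $d_I\le d_S$, so that $\sigma\le1$ and $c\le k\le C$. Let $w_0(x)$ be the positive root of $\sigma w_0+hw_0^\alpha=k$. These functions are uniformly positive and uniformly bounded in $C^1(\bar\Omega)$. By the mean value theorem, $d_I\Delta I^*=-f^*=b(I^*-w_0)$ with $c\le b\le C$. Lemma 3.2 gives $\|f^*\|_\infty\to0$ as $d_I\to0$.

If $d_S\le d_I$, argue in the same way with $S^*$ and the positive root of $w_0/\sigma+(w_0/h)^{1/\alpha}=k/\sigma$. ∎

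### 5.2. Proof of Theorem 2.1

Define
$$
X=u^q,\qquad Y=v^{1-p},\qquad\xi=\min\{X,2\}-1,\qquad\eta=\min\{Y,2\}-1,
$$
$$
\mathcal N=\xi^2+\eta^2,\qquad\mathcal Q=v^p(X-Y)(\xi-\eta)\ge v^p(\xi-\eta)^2 .
$$
The quantities $s$ and $\xi$ have the same sign. By Lemma 5.1, $|s|\ge c|\xi|$, and $|s|\le C|\xi|$ on bounded ranges of $u$. The same statements hold for $i$, $\eta$ and $v$. In particular $\mathcal N\ge c\min\{1,s^2+i^2\}$. With $B=\beta(S^*)^q(I^*)^p\in[c,C]$, we have
$$
f=Bv^p(X-Y)+vf^*. \tag{5.1}
$$
We add three functionals to $E$. Each one absorbs an error left by those before it.

*Step 1: the functional $E$.* There is $c_1>0$ such that, for each $\varepsilon>0$,
$$
E'\le-\int si\le-c_1\int\mathcal N+\varepsilon\int s^2+C_\varepsilon\int\big[(\xi-\eta)^2+\mathcal Q\big]. \tag{5.2}
$$
Indeed, if $si\ge0$, then $si\ge2c_1\xi\eta=c_1\mathcal N-c_1(\xi-\eta)^2$. If $si<0$, then $\mathcal N\le(\xi-\eta)^2$, and $|si|$ is bounded as follows.

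- For $i<0<s$, we have $|si|\le\varepsilon s^2+C_\varepsilon\eta^2$.
- For $s<0<i$ and $Y\le2$, we have $|si|\le C\mathcal N$.
- For $s<0<i$ and $Y>2$, we have $\mathcal Q\ge v/2$, so $|si|\le C\mathcal Q$.

*Step 2: large values of $S$.* Put $U=S/h$. For a large constant $R$, let
$$
V_1=\frac1{d_S}\int\Big[\frac h2(U-R)_+^2+\int_0^I(w^\alpha-R)_+\,dw\Big].
$$
The reaction contributes $-d_S^{-1}\int f\,[(U-R)_+-(I^\alpha-R)_+]\le0$ to $V_1'$. The diffusion of $I$ also contributes a nonpositive term. Hence
$$
V_1'\le-\int_{\{U>R\}}\nabla U\cdot\nabla(hU)\le-c\int|\nabla(U-R)_+|^2+C\int(U-R)_+^2+CR^2|\{U>R\}|,
$$
with $c,C$ independent of $R$. Also $|\{U>R\}|\le N/(h_{\min}R)$.

Fix $R$ so large that (P2) absorbs the middle term, that $V_1$ vanishes at the EE, and that $U>R$ implies $\xi=1$. Since $s^2\le C(U-R)_+^2+C\xi^2$, we obtain
$$
V_1'\le-c_2\int s^2+C_2\int\mathcal N. \tag{5.3}
$$

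*Step 3: small values of $I$.* For $v_0>0$ with $v_0^{1-p}\le1/2$, let
$$
V_2=\int(I^*)^2\int_v^\infty(w^{-p}-v_0^{-p})_+\,dw,\qquad\mathcal P=\big(1-(v/v_0)^p\big)_+(X-Y).
$$
The integrand of $V_2$ is convex in $v$. So (3.4) and (5.1) give $V_2'\le-\int I^*B\mathcal P$.

Where $\mathcal P\ne0$ we have $Y\le v_0^{1-p}$ and $\mathcal N\ge1/4$. Thus $\mathcal P_-\le4v_0^{1-p}\mathcal N$. If $v^p\le v_0^p/2$, then $(\xi-\eta)^2\le2|X-Y|\le4|\mathcal P|$. Otherwise $(\xi-\eta)^2\le2v_0^{-p}\mathcal Q$. It follows that
$$
V_2'\le-c_3\int(\xi-\eta)^2+C_3v_0^{1-p}\int\mathcal N+C_3v_0^{-p}\int\mathcal Q, \tag{5.4}
$$
with $c_3,C_3$ independent of $v_0$.

*Step 4: a relative entropy.* Let $\Phi,\Psi\ge0$ be the convex functions with $\Phi'(u)=\xi$, $\Psi'(v)=\eta$ and $\Phi(1)=\Psi(1)=0$. The functions $\hat\Phi=u\Phi'-\Phi$ and $\hat\Psi=v\Psi'-\Psi$ are bounded on $(0,\infty)$. Put
$$
V_3=\int\big[S^*\Phi(u)+I^*\Psi(v)\big].
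$$
Two integrations by parts give
$$
d_S\int\Phi'(u)\Delta S=-d_S\int S^*\Phi''(u)|\nabla u|^2+\int f^*\hat\Phi(u).
$$
The same identity holds for $I$ and $\Psi$, with $-f^*$ in place of $f^*$. By (5.1),
$$
V_3'\le-\int B\mathcal Q+\int f^*\mathcal T,\qquad\mathcal T=\hat\Phi(u)-\hat\Psi(v)-v(\xi-\eta).
$$

We claim that $|\mathcal T|\le C(\mathcal N+\mathcal Q)$. If $\mathcal N\le1/4$, this follows from $\mathcal T=(u-v)\xi-\Phi(u)+\Psi(v)$, which vanishes to second order at $u=v=1$. If $\mathcal N>1/4$, only the term $v|\xi-\eta|$ with $Y>4$ can be unbounded. That term vanishes unless $X<2$, and then $Y-X\ge Y/2$ gives $v|\xi-\eta|\le2\mathcal Q$. This proves the claim, and so
$$
V_3'\le-c_4\int\mathcal Q+C_4\|f^*\|_\infty\int(\mathcal N+\mathcal Q). \tag{5.5}
$$

*Step 5: choice of constants.* Let $V=E+K_1V_1+K_2V_2+K_3V_3$. Choose the constants in the following order.

1. Take $K_1=c_1/(4C_2)$, and take $\varepsilon=c_2K_1$ in (5.2).
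2. Take $K_2=C_\varepsilon/c_3$.
3. Take $v_0$ so small that $K_2C_3v_0^{1-p}\le c_1/4$.
4. Take $K_3=(C_\varepsilon+K_2C_3v_0^{-p}+c_1)/c_4$.

None of these depends on $d_S$ or $d_I$. Adding (5.2)–(5.5) with these weights gives
$$
V'\le-\Big(\frac{c_1}2-K_3C_4\|f^*\|_\infty\Big)\int(\mathcal N+\mathcal Q)
$$
along every solution. By Lemma 5.1, the coefficient in parentheses is at least $c_1/4$ when $\min\{d_S,d_I\}$ is small. The functional $V$ is continuous and nonnegative on $\mathcal X$, and it vanishes exactly at the EE. Lemma 3.3 with $\mathcal U=\mathcal X$ proves the theorem. ∎

## 6. Conclusions

In the regimes covered here, the profiles of [13] describe the final state of every epidemic, whatever its initial distribution.

For $p<1$, a sufficiently strong restriction on either population rules out multiple endemic states and sustained oscillations. For $p=1$ and proportional restrictions, every solution is close to $(\hat S,\hat I)$ on average. Under (H), it converges to a single equilibrium near that profile. For mass action under the hypotheses of Theorem 2.2, the concentration of the infection at the highest-risk points is the long-time behavior of all solutions.

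For $p=1$ the picture is not complete. We have not proved global stability in the following cases:

- proportional restrictions when (H) fails;
- $d_I\to0$ with $d_S$ fixed, when $n=1$, when $n=2$ and $d_S$ is not small, when $q\ne1$, or when $r$ has a degenerate or boundary global minimum;
- $d_S\to0$ outside the ranges of Theorem 2.3.

In the last case, the examples in [5] show that some further hypothesis is necessary.

## References

[1] L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, *Discrete Contin. Dyn. Syst.* 21 (2008), 1–20.

[2] X. Bai, W. Du, F. Li and M. Zhou, Stability analysis of an SIS epidemic model in heterogeneous environment, *CSIAM Trans. Life Sci.* 1 (2025), 280–298.

[3] D. Bothe and D. Hilhorst, A reaction-diffusion system with fast reversible reaction, *J. Math. Anal. Appl.* 286 (2003), 125–135.

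[4] K. Castellano and R. B. Salako, On the effect of lowering population's movement to control the spread of an infectious disease, *J. Differential Equations* 316 (2022), 1–27.

[5] K. Castellano and R. B. Salako, Multiplicity of endemic equilibria for a diffusive SIS epidemic model with mass-action, arXiv:2307.15155.

[6] K. Deng and Y. Wu, Dynamics of a susceptible-infected-susceptible epidemic reaction-diffusion model, *Proc. Roy. Soc. Edinburgh Sect. A* 146 (2016), 929–946.

[7] K.-Y. Lam and Y. Lou, Asymptotic behavior of the principal eigenvalue for cooperative elliptic systems and applications, *J. Dynam. Differential Equations* 28 (2016), 29–48.

[8] F. Li, P. Song, K. Zhang and M. Zhou, Time-periodic solutions of an SIS epidemic model, arXiv:2610.29062.

[9] H. Li and T. Xiang, On a cross-diffusive SIS epidemic model with power-like nonlinear incidence, arXiv:2208.09571.

[10] P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, *J. Math. Pures Appl.* 84 (2005), 1235–1260.

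[11] W. Ni, J. Shi and M. Wang, Global stability of nonhomogeneous equilibrium solution for the diffusive Lotka–Volterra competition model, *Calc. Var. Partial Differential Equations* 59 (2020), 132.

[12] R. Peng and S. Liu, Global stability of the steady states of an SIS epidemic reaction-diffusion model, *Nonlinear Anal.* 71 (2009), 239–247.

[13] R. Peng, R. B. Salako and Y. Wu, Spatial profiles of a reaction-diffusion epidemic model with nonlinear incidence mechanism and constant total population, arXiv:2411.01041.

[14] R. Peng, Z.-A. Wang, G. Zhang and M. Zhou, Novel spatial profiles of population distribution of two diffusive SIS epidemic models with mass action infection mechanism and small movement rate for the infected individuals, arXiv:2301.01012.

[15] R. Peng and Y. Wu, Global $L^\infty$-bounds and long-time behavior of a diffusive epidemic system in a heterogeneous environment, *SIAM J. Math. Anal.* 53 (2021), 2776–2810.

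[16] M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, *SIAM Rev.* 42 (2000), 93–106.

[17] R. B. Salako and Y. Wu, On degenerate reaction-diffusion epidemic models with mass action or standard incidence mechanism, arXiv:2311.06434.

[18] Y. Wu and X. Zou, Asymptotic profiles of steady states for a diffusive SIS epidemic model with mass action infection mechanism, *J. Differential Equations* 261 (2016), 4424–4447.
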